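\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}

\title[The optimal error term in shrinking targets]{The optimal error term for values of random polynomials in shrinking targets}
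\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelmer and Yu counted, with a power saving, the integer vectors of norm at most $t$ at which a random form of degree $d$ in $n$ variables takes a value in a target of measure $t^{-\kappa}$, where $0<\kappa<n-d$. We show that the optimal exponent of the saving is $\min\{2,\frac{n-d-\kappa}{2}\}$. Both the upper and the lower bound hold for every family of targets and almost every form. When the main term is replaced by the average of the count over rotations, we obtain square-root cancellation in all dimensions, for all forms with a smooth real zero cone.
\end{abstract}
\maketitle

\section{Introduction}
By Margulis' solution of the Oppenheim conjecture \cite{Mar}, an irrational non-degenerate indefinite quadratic form in $n\geq3$ variables has dense values on $\Z^n$. Eskin, Margulis and Mozes \cite{EMM} showed that, outside the signatures $(2,1)$ and $(2,2)$, the number of integer vectors in a large ball with value in a given interval is asymptotic to the corresponding volume. Error terms under Diophantine conditions on the form are given in \cite{BGHM,LMWY}. This paper is about the true size of the error when the form is chosen at random.

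Given a real form $F_0$ of degree $d\geq2$ in $n>d$ variables, we consider the forms $F(v)=F_0(vg)$ with $g\in\SL_n(\R)$, and ``almost all'' refers to Haar measure. For
$$F_0(v)=v_1^d+\dots+v_p^d-v_{p+1}^d-\dots-v_n^d,\qquad n=p+q,$$
this orbit is denoted by $Y^{(d)}_{p,q}$. For a bounded measurable set $I\subset\R$ put
$$\cN_F(I,t)=\#\{v\in\Z^n: F(v)\in I,\ \|v\|\leq t\},$$
where the norm is Euclidean. The volume of the corresponding region is asymptotic to $c_F|I|t^{n-d}$ for some $c_F>0$.

Athreya and Margulis \cite{AM} used Rogers' second moment formula to obtain a power saving for almost all quadratic forms and a fixed interval. Kelmer and Yu \cite[Theorem 1]{KY} treated decreasing families of targets with $|I_t|=ct^{-\kappa}$, where $0<\kappa<n-d$ and $d$ is even. They proved that for almost all $F\in Y^{(d)}_{p,q}$
\begin{equation}\label{e:KY}
\cN_F(I_t,t)=c_F|I_t|t^{n-d}+O_F(t^{n-d-\kappa-\nu})
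\end{equation}
with any $\nu<\frac{2(n-d-\kappa)}{n^2+n+4}$, and so confirmed a prediction of Ghosh, Gorodnik and Nevo \cite{GGN}. Their method has been adapted to inhomogeneous forms \cite{GKY}, to systems of forms \cite{BGH} and to points on the light cone \cite{KY2}.

This saving is far from the square-root cancellation in Schmidt's theorem \cite{Sch60} on random lattices. One reason is that the region in which the points of $\Z^ng$ are counted moves with $g$, so that a union bound over a fine net in $\SL_n(\R)$ is needed. Over function fields the region is locally constant in $g$, and there Han and Soffer Aranov \cite{HS} obtained essentially square-root cancellation for quadratic forms and a fixed target. Over $\R$ the answer has two regimes.

\begin{thm}\label{t1}
Let $d\geq2$ be even, let $n=p+q>d$ with $p,q\geq1$, and let $0<\kappa<n-d$. Let $\{I_t\}_{t\geq1}$ be any decreasing family of bounded measurable sets with $|I_t|=ct^{-\kappa}$, $c>0$, and put $V(t)=|I_t|t^{n-d}$. Then almost all $F\in Y^{(d)}_{p,q}$ satisfy
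\begin{equation}\label{e:upper}
\cN_F(I_t,t)=c_FV(t)+O_F\big(V(t)^{1/2}\log^5t+V(t)t^{-2}\big)
\end{equation}
for $t\geq 2$, and
\begin{equation}\label{e:lower}
\limsup_{t\to\infty}\frac{|\cN_F(I_t,t)-c_FV(t)|}{V(t)^{1/2}+V(t)t^{-2}}>0.
\end{equation}
In particular, with
$$\nu_*=\min\Big\{2,\ \frac{n-d-\kappa}{2}\Big\},$$
formula \eqref{e:KY} holds for almost all $F$ if $\nu<\nu_*$, and fails for almost all $F$ if $\nu>\nu_*$.
\end{thm}

\begin{rem}
For $n-d-\kappa>4$ the theorem gives the exact order of the error. For $n-d-\kappa\leq4$ it gives the order up to a power of $\log t$. We do not determine that power, nor whether \eqref{e:KY} holds at $\nu=\nu_*$ in this range.
\end{rem}

\begin{rem}
The proof of \eqref{e:upper} also applies to a fixed target, that is, to $\kappa=0$. For quadratic forms and a fixed interval, the arXiv version of \cite[Theorem 1.2]{AM} states the error $o(t^{(n-1)/2+\e})$. Our bound is smaller for $n\leq7$. For $n\geq8$ the stated exponent cannot hold, since the count is constant for $m\leq t^2<m+1$ while the main term changes by $\asymp t^{n-4}$.
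\end{rem}

The term $V(t)t^{-2}$ arises because the integer points lie on the spheres $\|v\|^2\in\Z$. To take this into account we use the main term
$$\cM_F(I,t)=\sum_{v\in\Z^n,\ \|v\|\leq t}\ \int_{S^{n-1}}\one_I\big(\|v\|^dF(\omega)\big)\,d\omega,$$
where $d\omega$ is the uniform probability measure. This is the average of $\cN_F(I,t)$ over all rotations of $F$, and it depends on $\Z^n$ only through the number of points on each sphere. With this main term there is square-root cancellation in every dimension, and no condition on the measures of the targets is needed. Call $F_0$ \emph{regular} if it has nonzero real zeros and $\nabla F_0$ vanishes at none of them.

\begin{thm}\label{t2}
Let $F_0$ be a regular form of degree $d\geq2$ in $n>d$ variables, and let $\{I_s\}_{s\geq1}$ be a decreasing family of bounded measurable sets. For almost all $F$ in the orbit of $F_0$ we have, uniformly in $s\geq1$ and $t\geq2$,
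$$\cN_F(I_s,t)=\cM_F(I_s,t)+O_F\big((1+|I_s|t^{n-d})^{1/2}\log^5t\big).$$
\end{thm}

Comparing the two main terms gives the following.

\begin{cor}\label{c:cor}
In the setting of Theorem \ref{t2}, the following hold for almost all $F$.
\begin{enumerate}
\item If $|I_t|t^{n-d}/\log^{10}t\to\infty$, then $\cN_F(I_t,t)\sim c_F|I_t|t^{n-d}$.
\item For every $N$, uniformly over all intervals $I\subset[-N,N]$ and $t\geq2$,
$$\cN_F(I,t)=c_F|I|t^{n-d}+O_{F,N}\big(|I|t^{n-d-2}+t^{(n-d)/2}\log^5t\big).$$
\end{enumerate}
\end{cor}

The exponent $1/2$ in Theorem \ref{t2} is optimal under a curvature condition.

\begin{thm}\label{t3}
Let $F_0$ be as in Theorem \ref{t2}, with $(n,d)\neq(4,3)$, and assume that its Hessian is non-degenerate at some nonzero real zero. Let $\kappa$ and $\{I_t\}$ be as in Theorem \ref{t1}. Then almost all $F$ in the orbit of $F_0$ satisfy \eqref{e:upper}, \eqref{e:lower} and
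\begin{equation}\label{e:lower2}
\limsup_{t\to\infty}\ V(t)^{-1/2}\,|\cN_F(I_t,t)-\cM_F(I_t,t)|>0.
\end{equation}
\end{thm}

The form defining $Y^{(d)}_{p,q}$ is regular, and it has a zero with no vanishing coordinate, at which its Hessian is non-degenerate. So Theorem \ref{t1} is a special case of Theorem \ref{t3}.

\subsection{Outline of proof}
We avoid nets by estimating the variance of $\cN_F-\cM_F$ directly on a compact subset of $\SL_n(\R)$. For vectors of norm about $T$ we split $\one_I$ into a part that is smooth at scale $T^{d-1}$ and an oscillating part. The values of the oscillating part at two vectors decorrelate once their angle exceeds $1/T$, and pairs at a smaller angle are few. For the smooth part we average only over rotations, using theta series with harmonic coefficients. This is done in section \ref{s:var}, after some preliminaries in section \ref{s:setup}. The upper bounds follow in section \ref{s:upper}.

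In section \ref{s:lower} we correlate the error with a Siegel transform $\Psi$, in the spirit of Roth's auxiliary function \cite{Roth}. To draw a conclusion for almost every form we need the sharp order of the fourth moment of $\Psi$, which is established in section \ref{s:four}. For $n\geq5$ it follows from Rogers' formula. For $n=3,4$ the fourth moment of a Siegel transform over the space of lattices is in general infinite, and we work on compact sets instead.

\begin{rem}
Variances over families of forms were computed from the joint distribution of their values by Sarnak \cite{Sar} and VanderKam \cite{VdK}. Theta series are a standard tool for the variance of integer points in random spherical caps; see \cite{BRS,Lut}. Lemma \ref{l:theta} is Hecke's classical bound for cusp forms, made uniform in the weight.
\end{rem}

\section{Setup and preliminary estimates}\label{s:setup}

\subsection{Notation}
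Let $G=\SL_n(\R)$, $\Gamma=\SL_n(\Z)$ and $K=\SO(n)$. The Haar measure $\mu$ gives mass one to the space of lattices $\cX=\Gamma\backslash G$, and $dk$ is the probability Haar measure on $K$. We fix a regular form $F_0$ and always write $F(v)=F_0(vg)$. By Euler's identity, $\nabla F_0$ vanishes only at the origin.

All targets lie in a fixed interval $[-N,N]$. We also fix a set $\cK=\{g:\|g\|_{\rm op},\|g^{-1}\|_{\rm op}\leq C\}$, which is compact and $K$-invariant. The interiors of these sets exhaust $G$, so it suffices to work in one of them. Implied constants may depend on $F_0$, $N$ and $\cK$, and from section \ref{s:lower} on also on $c$, $\kappa$ and the fixed cutoff functions. A compact set is covered by finitely many fundamental domains, so $\int_\cK f\,d\mu\ll\int_\cX f\,d\mu$ for $f\geq0$ on $\cX$.

We write $e(x)=e^{2\pi ix}$ and $\hat v=v/\|v\|$, and $\cF$ is the Fourier transform. The quantity $\theta(v,w)=\|\hat v\wedge\hat w\|$ is a metric on projective space. It changes by a bounded factor under $g\in\cK$, as do the norms of all wedge products. A function $f$ on $\R$ \emph{has $A$ vanishing moments} if $\int f(s)s^jds=0$ for $0\leq j<A$.

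\subsection{Distribution of the values}
We repeatedly use that the image of a smooth compactly supported density under a submersion is smooth, and depends smoothly on parameters. For example, $0$ is a regular value of $F|_{S^{n-1}}$. Hence the image of $d\omega$ under $F$ has a density $p_g(s)$ for $|s|\leq s_0$, which is smooth in $(g,s)$ for $g$ near $\cK$ and satisfies $p_g(0)>0$.

\begin{lem}\label{l:dist}
Let $\phi$ be a smooth function supported in a fixed compact subset of $G$. Let $f_1,f\in L^1(\R)$, where $f$ is supported in $[-R,R]$ and has $A\geq0$ vanishing moments. For $v,w\neq0$ with $\theta=\theta(v,w)>0$ we have
\begin{align}
\Big|\int\phi\, f(F(w))\,d\mu\Big|&\ll\frac{\|f\|_1}{\|w\|^d}\min\Big\{1,\frac R{\|w\|^d}\Big\}^A,\label{e:one}\\
\Big|\int\phi\, f_1(F(v))f(F(w))\,d\mu\Big|&\ll\frac{\|f_1\|_1\|f\|_1}{\|v\|^d\|w\|^d\,\theta}\min\Big\{1,\frac R{\|w\|^d\theta}\Big\}^A.\label{e:two}
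\end{align}
The implied constants are $O_A(\|\phi\|_{C^k})$ for some $k=k(A)$.
\end{lem}
\begin{proof}
If $q$ is a function whose derivatives of order at most $A$ are bounded, and $L>0$, then Taylor's formula gives
\begin{equation}\label{e:taylor}
\int f(Ls)q(s)\,ds\ll\|f\|_1L^{-1}\min\{1,R/L\}^A.
\end{equation}
Since $g\mapsto F_0(\hat wg)$ is a submersion, this proves \eqref{e:one}.

Write $\hat w=a\hat v+\theta u$ with $u$ a unit vector orthogonal to $v$. As $n\geq3$, the map $g\mapsto(x,y)=(\hat vg,ug)$ is a submersion. It takes $\phi\,d\mu$ to a smooth density $\Phi(x,y)$, with bounds uniform in the orthonormal pair $(\hat v,u)$. On the support of $\Phi$, the vectors $x$, $y$ and $ax+\theta y$ have norm $\asymp1$. For fixed $x$, the function $y\mapsto\theta^{-1}F_0(ax+\theta y)$ therefore has gradient of size $\asymp1$ and bounded higher derivatives, uniformly in $\theta$. So it takes $\Phi(x,y)dy$ to a density with bounded derivatives. Apply \eqref{e:taylor} with $L=\|w\|^d\theta$, and then use $\int_{\|x\|\asymp1}|f_1(\|v\|^dF_0(x))|dx\ll\|f_1\|_1\|v\|^{-d}$.
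\end{proof}

\subsection{Mean value formulas}
We view a $k$-tuple of vectors as the rows of a $k\times n$ matrix. The formula of Siegel and Rogers \cite{Rog} states that, for $1\leq r<n$ and $f$ nonnegative or integrable, the sum of $f$ over the linearly independent $r$-tuples in $\Lambda$ has mean $\int_{(\R^n)^r}f$ over $\Lambda\in\cX$.

Let $W\subset\R^k$ be a rational subspace of dimension $1\leq r<n$, and let the columns of $B$ be a basis of $W\cap\Z^k$. The tuples $X\in\Lambda^k$ with column space $W$ are exactly the matrices $BY$ with $Y\in\Lambda^r$ independent. Hence
\begin{equation}\label{e:rogers}
\int_\cX\sum_{\substack{X\in\Lambda^k\\ \text{column space }W}}f(X)\,d\mu(\Lambda)=\int_{(\R^n)^r}f(BY)\,dY.
\end{equation}
Suppose that $f(X)=\prod H(x_i)$ with $H$ bounded and compactly supported, and that $W=b^\perp$, where $b\in\Z^k$ is primitive with at least two nonzero entries. By Fourier inversion the right side of \eqref{e:rogers} is then
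\begin{equation}\label{e:dual}
\int_{\R^n}\prod_{i=1}^k\cF H(b_i\xi)\,d\xi.
\end{equation}

\begin{lem}\label{l:pairs}
The number of pairs $v,w\in\Z^n$ with $\|v\|\leq T_1$, $\|w\|\leq T_2$ and $0<\theta(v,w)\leq\vartheta$ is $O(T_1^nT_2^n\vartheta^{n-1})$. If we require $\Z v+\Z w$ to have index $j$ in the lattice of integer points of its plane, the bound gains a factor $\sigma_1(j)j^{-n}$, where $\sigma_1$ is the sum of divisors.
\end{lem}
\begin{proof}
For $g\in\cK$ the pair $(vg,wg)$ lies in a fixed set $\Omega$ of volume $O(T_1^nT_2^n\vartheta^{n-1})$. Integrating over $\cK$ and using the Siegel--Rogers formula gives the first claim. A pair of index $j$ equals $BY$, where $Y$ is an independent integer pair and $B$ is one of $\sigma_1(j)$ fixed $2\times2$ matrices of determinant $j$. Since $\vol(B^{-1}\Omega)=j^{-n}\vol(\Omega)$, the second claim follows in the same way.
\end{proof}

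Summing over dyadic ranges of $\|v\|$, $\|w\|$ and $\theta$, we get for $0<\vartheta\leq1$ and $A\geq n$
\begin{equation}\label{e:pairsum}
\sum_{\substack{0<\|v\|,\|w\|\leq T\\ \theta(v,w)>0}}\frac{\min\{1,\vartheta/\theta(v,w)\}^A}{\|v\|^d\|w\|^d\,\theta(v,w)}\ll T^{2(n-d)}\vartheta^{n-2}.
\end{equation}

The next lemma is needed only for $n=3,4$. A $k$-tuple is \emph{in general position} if any $\min\{k,n\}$ of its vectors are independent.

\begin{lem}\label{l:general}
Let $k\leq n+1$ and let $\Omega,\Omega^*\subset(\R^n)^k$ be Borel sets. Assume that $(\lambda_1x_1,\dots,\lambda_kx_k)\in\Omega^*$ whenever $(x_1,\dots,x_k)\in\Omega$ and $\lambda_i\in[\frac12,2]$. Then the mean over $\cX$ of the number of tuples in $\Lambda^k\cap\Omega$ in general position is $O(\vol(\Omega^*))$.
\end{lem}
\begin{proof}
For $k<n$ this is the Siegel--Rogers formula. For $k\in\{n,n+1\}$, let $D=D(X)$ be the vector of $n\times n$ minors of $X$. General position means that no $D_i$ vanishes. The group $G$ acts simply transitively on each fibre with $D\neq0$, and we put $f_\Omega(D)=\mu\{g:Xg\in\Omega\}$. Up to a constant, Lebesgue measure is $|D|^{n-1}dD\,d\mu$ for $k=n$, and it is $dD\,d\mu$ for $k=n+1$. The latter holds because both measures are invariant under $\SL_{n+1}(\R)$, which is transitive on the matrices of rank $n$.

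Let $a(j)$ be the number of subgroups of index $j$ in $\Z^n$, so that $\sum_{j\leq x}a(j)\ll x^n$. The columns of an integer matrix with minors $D$ span a subgroup of index $\gcd D$ in a primitive lattice determined by $D$. These matrices therefore form $a(\gcd D)$ orbits under $\Gamma$. By unfolding, the mean in question is $\sum_Da(\gcd D)f_\Omega(D)$.

There is $c_1>0$ such that every $D'$ with $1\leq D_i'/D_i\leq1+c_1$ is reached from $D$ by an allowed dilation of the rows. Indeed, for $k=n+1$ the map $\lambda\mapsto(\prod_{m\neq i}\lambda_m)_i$ is a local diffeomorphism. Dilations commute with $G$, so $f_\Omega(D)\leq f_{\Omega^*}(D')$. Averaging over these $D'$ bounds the mean by a constant times
$$\int f_{\Omega^*}(D')\prod_i|D_i'|^{-1}\sum_{D:\ 0<|D_i|\leq|D_i'|}a(\gcd D)\ dD'.$$
For $k=n$ the inner sum is $O(|D'|^n)$. For $k=n+1$ it is at most $\sum_ja(j)\prod_i(2|D_i'|/j)\ll\prod_i|D'_i|$. In both cases the integral is $O(\vol(\Omega^*))$.
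\end{proof}

\subsection{Completion of sums}
For positive integers $m$ and $b$ we have
\begin{equation}\label{e:complete}
\one_{m\leq b}=\int_0^1\Delta_b(x)e(mx)\,dx,\qquad\int_0^1\max_{b\leq M}|\Delta_b(x)|\,dx\ll\log2M,
\end{equation}
where $\Delta_b(x)=\sum_{a=1}^be(-ax)$.

\section{Variance estimates}\label{s:var}
The upper bounds all come from the following estimate.

\begin{prop}\label{p:var}
Let $f:\R\to\mathbb C$ be supported in $[-N,N]$, with $|f|\leq1$ and $\|f\|_1\leq\beta$. For $T\geq2$ and $x\in\R$ put
$$\cD_f(g)=\sum_{v\in\Z^n,\ 0<\|v\|\leq T}e(x\|v\|^2)\Big(f(F(v))-\int_Kf(F(vk))\,dk\Big).$$
Then $\int_\cK|\cD_f|^2d\mu\ll\beta T^{n-d}(1+\beta\log^2T)$, uniformly in $f$ and $x$.
\end{prop}

We first study averages over rotations. Let $\mathcal H_\ell\subset L^2(S^{n-1})$ be the space of spherical harmonics of degree $\ell\geq1$, and let $Z_\ell(\omega)\in\mathcal H_\ell$ be the zonal harmonic of norm one with pole $\omega$. Thus $u(\omega)=(\dim\mathcal H_\ell)^{1/2}\langle u,Z_\ell(\omega)\rangle$ for $u\in\mathcal H_\ell$. The inner product of two zonal harmonics is a normalized Gegenbauer polynomial, and the standard bound \cite[(7.33.6)]{Sze} reads
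\begin{equation}\label{e:gegen}
|\langle Z_\ell(\omega),Z_\ell(\omega')\rangle|\ll(1+\ell\,\theta(\omega,\omega'))^{-(n-2)/2}.
\end{equation}
Put $\eta_\ell(s)=s^\ell e^{-\ell(s^2-1)/2}$. Since $\log s\leq s-1$, we have $\eta_\ell(s)\leq e^{-\ell(s-1)^2/2}$. On the interval $[1-\frac1{2\sqrt\ell},1]$ the function $\eta_\ell$ is increasing and at least $e^{-3/8}$.

\begin{lem}\label{l:theta}
Uniformly in $\ell\geq1$, $\rho>0$ and $x\in\R$,
$$\Big\|\sum_{v\in\Z^n\setminus\{0\}}\eta_\ell(\|v\|/\rho)\,e^{\pi ix\|v\|^2}Z_\ell(\hat v)\Big\|\ll\rho^{n/2}.$$
\end{lem}
\begin{proof}
The function $P(v)=\|v\|^\ell Z_\ell(\hat v)$ is a homogeneous harmonic polynomial with values in $\mathcal H_\ell$. For $z=x+iy$ with $y>0$, let $\Theta_1(z)$ and $\Theta_2(z)$ be the sums of $P(v)e^{\pi iz\|v\|^2}$ over $\Z^n$ and over $(\Z+\frac12)^n$, and let $\Theta_3(z)=\Theta_1(z+1)$. The map $z\mapsto z+1$ permutes the three norms $\|\Theta_j\|$. By Hecke's identity, the Fourier transform of the summand is $i^{-\ell}(z/i)^{-\ell-n/2}P(\xi)e^{-\pi i\|\xi\|^2/z}$. So by Poisson summation, $z\mapsto-1/z$ permutes the three norms up to the factor $|z|^{\ell+n/2}$. It follows that $y^{\ell/2+n/4}\max_j\|\Theta_j(z)\|$ is invariant under $\SL_2(\Z)$.

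If $\rho^2=\ell/(2\pi y)$, the sum in the lemma equals $c_\ell\,\rho^{n/2}y^{\ell/2+n/4}\Theta_1(z)$ with $c_\ell$ independent of $z$. By the invariance we may assume that $y\geq\frac12$, so that $\rho^2\leq\ell$, provided that we treat the sum over $(\Z+\frac12)^n$ as well. In both sums $\|v\|\geq\frac12$. Write $\eta_v=\eta_\ell(\|v\|/\rho)$.

If $\rho\leq\frac14$, then $\eta_v\leq e^{-\|v\|^2/8\rho^2}$ and the claim follows from the triangle inequality. Now let $\rho>\frac14$. We have $\eta_v\leq e^{-(\|v\|-\rho)^2/2}$. For any $\omega$, the shell $j\leq\|v\|<j+1$ contains $O((1+j\vartheta)^{n-1})$ points with $\theta(v,\omega)\leq\vartheta$. Hence
$$\sum_{\theta(v,\omega)\leq\vartheta}\eta_v\ll(1+\rho\vartheta)^{n-1}.$$
In particular $\sum_v\eta_v\ll\rho^{n-1}$. Using \eqref{e:gegen} on dyadic ranges $1/\rho\leq\vartheta\leq1$, we also get
$$\sum_v\eta_v|\langle Z_\ell(\hat v),Z_\ell(\omega)\rangle|\ll1+\rho^{n-1}\ell^{-(n-2)/2}\ll\rho.$$
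Expanding the square of the norm now gives the bound $O(\rho^{n-1}\cdot\rho)$, as required.
\end{proof}

\begin{lem}\label{l:rot}
Let $u\in C^1(S^{n-1})$ have mean zero. For $r\geq1$ and $x\in\R$,
$$\int_K\Big|\sum_{0<\|v\|\leq r}e(x\|v\|^2)u(\hat vk)\Big|^2dk\ll r^n\log^2(2r)\,\|u\|_2\|\nabla u\|_2.$$
\end{lem}
\begin{proof}
Let $1\leq\rho\leq r$. By \eqref{e:complete}, the sum in Lemma \ref{l:theta} can be restricted to any range $a<\|v\|\leq b$ with $b\leq\rho$, at the cost of a factor $O(\log2r)$. On the range $1-\frac1{2\sqrt\ell}<\|v\|/\rho\leq1$ we then remove the weight $\eta_\ell$ by partial summation. Summing over $\rho=r(1-\frac1{2\sqrt\ell})^j$, $j\geq0$, gives
$$S_\ell:=\Big\|\sum_{0<\|v\|\leq r}e(-x\|v\|^2)Z_\ell(\hat v)\Big\|\ll\ell^{1/2}r^{n/2}\log2r.$$
Write $u=\sum_{\ell\geq1}u_\ell$ with $u_\ell\in\mathcal H_\ell$. The spaces $\mathcal H_\ell$ are inequivalent irreducible representations of $K$, so by Schur orthogonality the integral equals $\sum_\ell S_\ell^2\|u_\ell\|_2^2$. Finally, $\sum\ell\|u_\ell\|_2^2\leq\|u\|_2\|\nabla u\|_2$ by Cauchy--Schwarz.
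\end{proof}

\begin{proof}[Proof of Proposition \ref{p:var}]
By Minkowski's inequality, it suffices to treat the sum over $T/2<\|v\|\leq T$ for $T\geq1$, with $\log 2T$ in place of $\log T$. Fix a smooth $\psi$ supported in $[-1,1]$, with $\int\psi=1$ and $\int\psi(s)s^jds=0$ for $1\leq j<n$. Put
$$R=T^{d-1},\qquad f^\flat=f*R^{-1}\psi(\cdot/R),\qquad f^\sharp=f-f^\flat.$$
Both parts are supported where $|s|\ll R$, and $\cD_f=\cD_{f^\sharp}+\cD_{f^\flat}$.

\emph{The oscillating part.} We have $\|f^\sharp\|_\infty\ll1$ and $\|f^\sharp\|_1\ll\beta$, and $f^\sharp$ has $n$ vanishing moments. Averaging over $K$ is a contraction on $L^2(\cK)$, so it is enough to bound
$$\int\phi\,\Big|\sum_ve(x\|v\|^2)f^\sharp(F(v))\Big|^2d\mu$$
for a smooth compactly supported $\phi\geq\one_\cK$. Expand the square. The number of parallel pairs is $\ll\sum_{0<\|u\|\leq T}(T/\|u\|)^2\ll T^n$, and by \eqref{e:one} each contributes $O(\beta T^{-d})$. By \eqref{e:two}, and \eqref{e:pairsum} with $\vartheta=1/T$, the other pairs contribute $O(\beta^2T^{n+2-2d})$. As $d\geq2$, both amounts are acceptable.

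\emph{The smooth part.} Since $\cK$ is $K$-invariant, it is enough to bound $\int_K|\cD_{f^\flat}(kg)|^2dk$ for each $g\in\cK$. For $T/2\leq r\leq T$ let $u_r(\omega)=f^\flat(r^dF(\omega))$. This function is supported where $|F(\omega)|\ll1/T$, which is a set of measure $O(1/T)$. The $j$th derivative of $f^\flat$ is $O(\beta R^{-1-j})$. So each of $u=u_r$ and $u=r\partial_ru_r$ satisfies $|u|\ll\beta/R$ and $|\nabla u|\ll T\beta/R$, and therefore
$$\|u\|_2\|\nabla u\|_2\ll\beta^2R^{-2}.$$
This remains true for $u_r^0=u_r-\int u_r\,d\omega$. Writing $u^0_{\|v\|}=u_T^0-\int_{\|v\|}^T\partial_ru^0_r\,dr$, we have
$$\cD_{f^\flat}(kg)=\sum_{\frac T2<\|v\|\leq T}e(x\|v\|^2)u_T^0(\hat vk)-\int_{T/2}^T\sum_{\frac T2<\|v\|\leq r}e(x\|v\|^2)\,(r\partial_ru_r^0)(\hat vk)\,\frac{dr}r.$$
By Minkowski's inequality and Lemma \ref{l:rot}, its mean square over $K$ is
$$\ll T^n\beta^2R^{-2}\log^22T\leq\beta^2T^{n-d}\log^22T.$$
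This completes the proof.
\end{proof}

\section{Upper bounds}\label{s:upper}
We start with the main term. There is $r_0$ such that, for $r=\|v\|>r_0$, the term of $v$ in $\cM_F(I,t)$ equals
\begin{equation}\label{e:shell}
r^{-d}\int_Ip_g(sr^{-d})\,ds=p_g(0)|I|r^{-d}+O(|I|r^{-2d}).
\end{equation}
The terms with $\|v\|\leq r_0$ contribute $O(1)$. Integrating \eqref{e:shell} in polar coordinates shows that $c_F=\frac n{n-d}\vol(B_1)p_g(0)$, where $B_r$ is the ball of radius $r$.

\begin{lem}\label{l:main}
Let $g\in\cK$ and $t\geq2$, let $I\subset[-N,N]$ be measurable, and put $V=|I|t^{n-d}$. Then
$$\cM_F(I,t)=c_FV+O(Vt^{-2}+V^{1/2}+1).$$
\end{lem}
\begin{proof}
For $n\geq5$ we use the classical estimate $\#(\Z^n\cap B_r)=\vol(B_r)+O(r^{n-2})$; see \cite{Wal}. For $n\leq4$ we use the trivial error $O(r^{n-1})$, noting that then $n-d-1\leq\frac{n-d}2$. In both cases partial summation gives
$$\sum_{r_0<\|v\|\leq t}\|v\|^{-d}=\tfrac n{n-d}\vol(B_1)t^{n-d}+O(t^{n-d-2}+t^{(n-d)/2}).$$
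The sum of $\|v\|^{-2d}$ is $O(t^{n-2d}+\log t)$, which is absorbed by the same error. Now use \eqref{e:shell} and $|I|\ll|I|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $T=2^i$. We first reduce to finitely many targets. For each integer $j\geq 0$, the parameters $s$ with $j\leq T^n|I_s|<j+1$ form an interval. If this interval is nonempty, take the union and the intersection of the corresponding sets $I_s$. These are limits along monotone sequences, so they are measurable, and their measures differ by at most $T^{-n}$. We obtain a chain $J_1\subset\dots\subset J_L$ with $L\ll T^n$. Each $I_s$ lies between two of its members whose difference has measure at most $T^{-n}$. By \eqref{e:shell}, the values of $\cM_F(\cdot,t)$ at these two members differ by $O(1)$ for $t\leq T$.

Let $\beta$ be a power of two with $T^{-n}\leq\beta\ll1$, and let $J_1,\dots,J_{L'}$ be the members of measure at most $\beta$. For $a\in J_{L'}$ let $\iota(a)$ be the least $l$ with $a\in J_l$, and put $f_y(a)=e(y\iota(a))\one_{J_{L'}}(a)$. Applying \eqref{e:complete} to $\iota(a)$ and to $\|v\|^2$, we get for $l\leq L'$ and $1\leq t\leq T$
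$$\cN_F(J_l,t)-\cM_F(J_l,t)=\int_0^1\!\!\int_0^1\Delta_l(y)\,\Delta_{\lfloor t^2\rfloor}(x)\,\cD_{f_y}(g)\,dx\,dy,$$
where $\cD_{f_y}$ is formed with the parameters $T$ and $x$. Proposition \ref{p:var} and Minkowski's inequality give
$$\int_\cK\max_{l\leq L',\ t\leq T}|\cN_F(J_l,t)-\cM_F(J_l,t)|^2\,d\mu\ll\beta T^{n-d}\log^6T.$$
So the maximum exceeds $(\beta T^{n-d})^{1/2}\log^5T$ on a set of measure $O(i^{-4})$. There are $O(i)$ values of $\beta$. By the Borel--Cantelli lemma, almost every $g\in\cK$ avoids all these sets for large $i$.

For such $g$, given $t\in(T/2,T]$ and $l$, choose the least admissible $\beta\geq|J_l|$. This gives the claimed bound for $J_l$. The bound for $I_s$ follows because $\cN_F$ and $\cM_F$ are monotone in the target.
\end{proof}

Theorem \ref{t2} and Lemma \ref{l:main} give \eqref{e:upper} for every regular $F_0$ and $0\leq\kappa<n-d$, as well as part (1) of Corollary \ref{c:cor}. For part (2), apply Theorem \ref{t2} to $I_s=[-N,-N+2N/s]$ for each integer $N$, take differences, and then use Lemma \ref{l:main}. This covers the intervals $(a,b]$, and the other intervals are limits of these.

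\section{Lower bounds}\label{s:lower}
From now on we keep the assumptions of Theorem \ref{t3}.

\subsection{Jumps of the main term}\label{s:jump}
Suppose that $n-d-\kappa>4$. By the pigeonhole principle, there are arbitrarily large $t$ with $t^2\in\Z$ for which $\gg t^{n-2}$ integer points have norm exactly $t$. Fix such a $t$ and let $t'$ increase to $t$. Then $|I_{t'}\setminus I_t|\to0$ and $V(t')\to V(t)$. So for $t'$ close enough to $t$, \eqref{e:shell} gives
$$\big(\cM_F(I_t,t)-c_FV(t)\big)-\big(\cM_F(I_{t'},t')-c_FV(t')\big)\gg t^{n-2}|I_t|t^{-d}=V(t)t^{-2}.$$
Since $V(t)^{1/2}\log^5t=o(V(t)t^{-2})$, Theorem \ref{t2} allows us to replace $\cM_F$ by $\cN_F$ for almost all $F$. This proves \eqref{e:lower} for $n-d-\kappa>4$.

\subsection{A test function}
Let $T$ run through the large integers, and put
$$I=I_T,\qquad\beta=|I|=cT^{-\kappa},\qquad V=\beta T^{n-d}.$$
Fix $\e=\min\{\kappa,1\}/10$ and an integer $A>4n/\e$. Let $h$ be $\one_I$ minus its orthogonal projection in $L^2[-N,N]$ to the polynomials of degree less than $A$, extended by zero outside $[-N,N]$. Then $h$ has $A$ vanishing moments, and
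$$h=\one_I+O(\beta),\qquad\|h\|_1\ll\beta.$$

Choose a nonzero real zero $x_0$ of $F_0$ with non-degenerate Hessian. Let $0\leq\chi\leq1$ be smooth and supported in a sufficiently small ball around $x_0$, with $\chi(x_0)=1$. After rescaling $x_0$, we may assume that $\chi(wg/T)\neq0$ with $g\in\cK$ implies $T\ll\|w\|\leq T$. Let $\cL$ be $\Z^n$ if $n\geq5$, and the set of primitive integer vectors if $n\leq4$. Define
$$H(x)=\chi(x/T)h(F_0(x)),\qquad\Psi(g)=\sum_{w\in\cL}H(wg).$$

\begin{prop}\label{p:four}
We have $\int_\cK\Psi^4\,d\mu\ll V^2$.
\end{prop}

We prove this in section \ref{s:four}. Let $M(g)$ denote either the part of $\cM_F(I,T)$ with $\|v\|>r_0$ or, if $n-d-\kappa\leq4$, the function $c_FV$. In both cases $M$ is smooth near $\cK$, and its derivatives of each order are $O(V)$. Put $E(g)=\cN_F(I,T)-M(g)$. Since $\kappa>0$, Proposition \ref{p:var} and Lemma \ref{l:main} give
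\begin{equation}\label{e:L2}
\int_\cK E^2\,d\mu\ll V.
\end{equation}

\begin{lem}\label{l:corr}
There is $c_0>0$ such that every smooth $\phi\geq0$ supported in $\cK$ satisfies
\begin{equation}\label{e:corr}
\liminf_{T\to\infty}\frac1V\int\phi\,E\,\Psi\,d\mu\geq c_0\int\phi\,d\mu.
\end{equation}
\end{lem}
\begin{proof}
The weights $\phi(g)\chi(wg/T)$ have uniformly bounded derivatives. By \eqref{e:one}, the function $M$ and the term $v=0$ of $\cN_F$ contribute $O(V^2T^{-dA})=o(V)$. What remains is
$$\sum_{0<\|v\|\leq T}\ \sum_{w\in\cL}\int\phi(g)\chi(wg/T)\,\one_I(F(v))\,h(F(w))\,d\mu.$$
By \eqref{e:two}, and \eqref{e:pairsum} with $\vartheta=T^{-d}$, the non-parallel pairs contribute $O(V^2T^{-d(n-2)})=O(\beta V)$.

For the parallel pairs we use $h\geq\one_I-O(\beta)$. Grouping them by their primitive vector $u$ and using \eqref{e:one}, we see that the term $O(\beta)$ contributes
$$\ll\beta\sum_{0<\|u\|\leq T}\frac T{\|u\|}\cdot\frac\beta{\|u\|^d}\ll\beta V\log T=o(V).$$
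The remaining terms are nonnegative, and we keep only those with $v=w$.

Let $q(z,\cdot)$ be the density of the image of $\phi(g)\chi(zg)d\mu$ under $g\mapsto F_0(zg)$. It is continuous and compactly supported in both variables. The terms with $v=w$ sum to
$$T^{-d}\sum_{w\in\cL}\int_Iq(w/T,sT^{-d})\,ds=\Big(c_\cL\int q(z,0)\,dz+o(1)\Big)V,$$
where $c_\cL\in\{1,\zeta(n)^{-1}\}$ is the density of $\cL$. The substitution $x=zg$ shows that $\int q(z,s)dz=q_0(s)\int\phi\,d\mu$, where $q_0$ is the density of the image of $\chi(x)dx$ under $F_0$. So we may take $c_0=c_\cL q_0(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{e:L2}, Proposition \ref{p:four} and H\"older's inequality, $E\Psi/V$ is bounded in $L^{4/3}(\cK)$. By approximation in $L^4$, \eqref{e:corr} therefore holds for $\phi=\one_{\mathcal E}$, where $\mathcal E$ is any measurable subset of the interior of $\cK$.

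Suppose that $E/\sqrt V\to0$ on such a set $\mathcal E$ of positive measure. By Egorov's theorem we may assume that the convergence is uniform. As $\Psi/\sqrt V$ is bounded in $L^1(\cK)$, we get $V^{-1}\int_{\mathcal E}E\Psi\,d\mu\to0$, which contradicts \eqref{e:corr}. Hence $\limsup|E|/\sqrt V>0$ almost everywhere.

The first choice of $M$ gives \eqref{e:lower2}. The second gives \eqref{e:lower} for $n-d-\kappa\leq4$, since $V(t)t^{-2}\ll V(t)^{1/2}$ in that range. The other range was treated in section \ref{s:jump}, and \eqref{e:upper} was proved in section \ref{s:upper}.
\end{proof}

\section{Fourth moment estimates}\label{s:four}
It remains to prove Proposition \ref{p:four}. We have $\|H\|_\infty\ll1$ and $\|H\|_1\ll V$. The Hessian of $F_0$ is non-degenerate on the small support of $\chi$, so stationary phase \cite[Chapter VIII]{Ste} gives
$$\cJ(\lambda,\xi):=\int\chi(x)e(\lambda F_0(x)-x\cdot\xi)\,dx\ll(1+|\lambda|)^{-n/2},$$
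uniformly in $\xi$. Fourier inversion in the value of $F_0$ gives
\begin{equation}\label{e:FH}
\cF H(\xi)=T^n\int_\R\cF h(\lambda)\,\cJ(\lambda T^d,T\xi)\,d\lambda.
\end{equation}
The same formula holds with $|H|$ and $|h|$ in place of $H$ and $h$.

\subsection{At least five variables}
The vanishing moments give $|\cF h(\lambda)|\ll\beta\min\{1,|\lambda|\}^A$. So by \eqref{e:FH} we have $\|\cF H\|_\infty\ll\beta T^{n-dn/2}\ll1$. By Plancherel's theorem, $\|\cF H\|_j^j\ll V$ for $j=2,3,4$.

We expand $\int_\cX\Psi^4d\mu$ by \eqref{e:rogers}, according to the column space $W\subset\R^4$. Since $H(0)=0$, subspaces of coordinate hyperplanes do not contribute. The space $W=\R^4$ contributes $\cF H(0)^4\ll1$.

If $W=b^\perp$ and $b$ has $j\geq2$ nonzero entries, then \eqref{e:dual} and H\"older's inequality bound its term by
$$\ll\|\cF H\|_j^j\prod_{b_i\neq0}|b_i|^{-n/j}\ll V\prod_{b_i\neq0}|b_i|^{-n/4}.$$
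This is summable over $b$ because $n\geq5$.

If $\dim W=r\leq2$, let $\operatorname{ht}(W)$ be the largest absolute value of an $r\times r$ minor of $B$. Changing variables to the corresponding $r$ rows of $BY$ bounds the term by $O(V^r\operatorname{ht}(W)^{-n})$. There are $O(x^4)$ rational subspaces of $\R^4$ with $\operatorname{ht}(W)\leq x$ \cite{Sch68}, so these terms sum to $O(V^2)$. This proves Proposition \ref{p:four} for $n\geq5$.

\subsection{Three and four variables}
Now $n\in\{3,4\}$, so $d=2$ and $V=\beta T^{n-2}$. Fix a smooth compactly supported $\phi\geq\one_\cK$, and expand $\int\phi\Psi^4d\mu$ as a sum over quadruples of primitive vectors. In a nonzero term all vectors have norm $\asymp T$, and distinct vectors are not parallel. For the distinct vectors $w_i$ of a term, write
$$\theta_{ij}=\theta(w_i,w_j),\qquad\alpha_{ijk}=\|\hat w_i\wedge\hat w_j\wedge\hat w_k\|.$$
By integrality, the nonzero values of these quantities are $\gg T^{-3}$, so they fall into $O(\log T)$ dyadic ranges.

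Fix a Euclidean norm on the space of quadratic forms. Call a set $\{w_i\}$ \emph{free} if there are quadratic forms $P_i$ with $P_i(w_j)=\delta_{ij}$ and $\|P_i\|\leq T^{-\e}$. We divide the terms into five classes. Cancellation is used only in the fourth.

\medskip\noindent\emph{Class 1: at most two distinct vectors.} By Lemma \ref{l:dist} with $A=0$, and \eqref{e:pairsum} with $\vartheta=1$, these terms contribute $O(V+V^2)$.

\medskip\noindent\emph{Class 2: three distinct vectors lie in a plane.} By \cite[Theorem 2.3]{EMM}, we have $\cN_F([-N,N],t)\ll t^{n-2}\log t$ for $t>2$, uniformly for $g$ in a compact set. So the sum over the fourth vector is $O(T^{n-2}\log T)$, and it remains to sum $\int\phi\prod_{i=1}^3|H(w_ig)|d\mu$ over coplanar triples.

Order a triple so that $\theta_{12}\leq\theta_{23}\leq\theta_{13}$. Restrict to dyadic ranges $\theta_{12}\asymp a$ and $\theta_{13}\asymp\vartheta$, so that $\theta_{23}\asymp\vartheta$ too. If $w_1,w_2$ have index $j$, the integer points of their plane form a lattice of covolume $\asymp T^2a/j$. The vector $w_3$ lies in a symmetric rectangle of area $O(T^2\vartheta)$ that contains the independent vectors $w_1,w_2$. This leaves $O(j\vartheta/a)$ choices for $w_3$. By Lemma \ref{l:pairs}, the number of triples is
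$$\ll T^{2n}a^{n-2}\vartheta\sum_{j\ll T^2}\sigma_1(j)j^{1-n}\ll T^{2n}a^{n-2}\vartheta\log T.$$

Put $\delta=\beta T^{-2}$. By \eqref{e:two}, each integral is $O(\delta^2/\vartheta)$. As $F_0$ is non-degenerate, the map from $g$ to the restriction of $F$ to a given plane is a submersion. So this binary form has a bounded density, uniformly in the plane. Evaluation of binary forms at $\hat w_1,\hat w_2,\hat w_3$ has determinant $\asymp\theta_{12}\theta_{23}\theta_{13}$. Hence the integral is also $O(\delta^3/(a\vartheta^2))$. As $n\leq4$, the two bounds together show that it is
$$\ll\frac{\delta^2}\vartheta\min\Big\{1,\frac\delta{a^2}\Big\}\leq\frac{\delta^2}\vartheta\Big(\frac\delta{a^2}\Big)^{(n-2)/2}.$$
The total for this class is therefore
$$\ll T^{2n}\delta^{2+(n-2)/2}\,T^{n-2}\log^4T=V^2\beta^{(n-2)/2}\log^4T\ll V^2.$$

\medskip\noindent\emph{Class 3: $n=4$, and four vectors are dependent while any three are independent.} The primitive relation $b$ between the vectors satisfies $0<|b_i|\ll T^3$. By \eqref{e:dual} and H\"older's inequality, the total is
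$$\ll\sum_b\prod_i|b_i|^{-1}\,\big\|\cF|H|\big\|_4^4\ll\big\|\cF|H|\big\|_4^4\log^4T.$$
Since $\|\cJ(\lambda,\cdot)\|_2=\|\chi\|_2$, the stationary phase bound gives $\|\cJ(\lambda,\cdot)\|_4\ll(1+|\lambda|)^{-1}$. So by \eqref{e:FH},
$$\big\|\cF|H|\big\|_4\ll T^3\int\frac{\big|(\cF|h|)(\lambda)\big|}{1+|\lambda|T^2}\,d\lambda\ll\beta T\log T.$$
Here we used $\|h\|_1\ll\beta$ for $|\lambda|\leq1/\beta$, and Cauchy--Schwarz with $\|h\|_2^2\ll\beta$ for $|\lambda|>1/\beta$. The total is $O(V^2\beta^2\log^8T)$.

\medskip
In the remaining terms there are $k\in\{3,4\}$ distinct vectors, and they are in general position. To treat them we pass to linear coordinates. Let $\cO$ be the open set of quadratic forms with the signature of $F_0$, and put $\rho(Q)=(\det F_0/\det Q)^{1/n}$ on $\cO$. The map $(\lambda,g)\mapsto\lambda F$ is a submersion from $(0,\infty)\times G$ onto $\cO$, and $\rho(\lambda F)=1/\lambda$. After inserting a fixed bump function in $\lambda$ of integral one, we can write each term as
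\begin{equation}\label{e:linear}
\int\Phi(Q)\prod_{i=1}^kh\big(\rho(Q)Q(w_i)\big)^{m_i}\,dQ.
\end{equation}
Here $m_i$ is the multiplicity of $w_i$. The function $\Phi$ is supported in a fixed compact set $\cU\subset\cO$ and has uniformly bounded derivatives.

\medskip\noindent\emph{Class 4: the vectors are in general position and free.} Since $k\geq3$, we may assume that $m_1=1$. Write $Q=Q'+\sum y_iP_i$, where $y_i=Q(w_i)$ and $Q'$ vanishes at every $w_i$. Then $dQ$ is a bounded constant times $dQ'dy$. The integrand vanishes unless $|y|\ll1$ and $Q'$ is within $O(T^{-\e})$ of $\cU$.

For such $Q'$, the map $z\mapsto\rho(Q'+T^\e\sum z_iP_i)z$ has bounded derivatives on a fixed ball around $0$, and its differential at $0$ is $\rho(Q')$ times the identity. So it is invertible on a smaller fixed ball, with uniform bounds. Put $y=T^\e z$ and substitute $s=\rho(Q)y$. The integral over $y$ becomes
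$$\int\Xi(T^{-\e}s)\prod_ih(s_i)^{m_i}\,ds,$$
where $\Xi$ has uniformly bounded derivatives near $0$. Taylor expansion in $s_1$ shows that this is $O(T^{-A\e})$. There are $O(T^{4n})$ terms, so the total is $O(1)$.

\medskip\noindent\emph{Class 5: the vectors are in general position and not free.} Let $\cC=\{x:\|x\|\asymp T,\ |F_0(x)|\ll1\}$, with suitable constants. We claim that if the vectors contain a free subset of size $j$, then \eqref{e:linear} is
\begin{equation}\label{e:compare}
\ll\beta^j\,\mu\{g\in\cK':w_ig\in\cC\text{ for all }i\},
\end{equation}
where $\cK'$ is a fixed compact set.

To see this, let $P_1,\dots,P_j$ be the forms attached to the free subset. Choose a set $S$ of $j$ columns of the matrix $(P_i(w_m))$ whose minor is largest in absolute value. Let $P_i'$, $i\in S$, be the basis of the span of the $P_i$ with $P_i'(w_m)=\delta_{im}$ for $m\in S$. By Cramer's rule, $|P_i'(w_m)|\leq1$ for all $m$. In particular the coordinates of $P'_i$ in the original basis are at most $1$ in absolute value, so $\|P_i'\|\ll T^{-\e}$.

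In \eqref{e:linear}, take absolute values, translate $Q$ by $\sum_{i\in S}y_iP_i'$, and average over $y\in[0,1]^S$. The integral over $y$ vanishes unless $Q$ is within $O(T^{-\e})$ of $\cU$ and $|Q(w_m)|\ll1$ for all $m$. For such $Q$, the map
$$y\mapsto\Big(\rho\big(Q+\textstyle\sum_my_mP_m'\big)\,(Q(w_i)+y_i)\Big)_{i\in S}$$
has differential $\rho(Q)\mathrm{Id}+O(T^{-\e})$. It is therefore injective on the cube, with Jacobian $\asymp1$, and the integral over $y$ is $O(\|h\|_1^j)$. Returning from $\cO$ to $G$ gives \eqref{e:compare}.

There is always a free pair. Indeed, $1\leq\|w_1\wedge w_2\wedge w_3\|\ll T^3\theta_{12}\theta_{13}$, so we may assume that $\theta_{12}\gg T^{-3/2}$. A suitable product of two unit linear forms then vanishes at $w_2$ and is $\gg T^{1/2}$ at $w_1$, and similarly with the roles reversed.

Next we express the failure of freeness through angles. Put $\gamma=T^{-2+\e}$, and test against products of two unit linear forms. For a triple that is not free, take one factor vanishing at each of two of the vectors. This shows that $\theta_{ij}\theta_{il}\ll\gamma$ for some ordering $i,j,l$. By the triangle inequality,
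\begin{equation}\label{e:triple}
\theta_{\min}\theta_{\max}\ll\gamma,
\end{equation}
where these are the least and the greatest distance in the triple. For a quadruple that is not free, take one factor vanishing at two vectors and the other at a third. This shows that the quadruple can be labelled $w_0,\dots,w_3$ so that
\begin{equation}\label{e:quad}
\alpha_{0ij}\,\theta_{0l}\ll\gamma\,\theta_{ij}\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\end{equation}

Up to constants, these conditions are preserved by $g\in\cK'$ and by dilating the vectors. The same is true of the lower bounds $\theta_{ij},\alpha_{ijl}\gg T^{-3}$. So by Lemma \ref{l:general}, the sum of the measures in \eqref{e:compare} is bounded by the volume of the set of tuples in $\cC^k$ satisfying the same conditions, with larger constants. The directions of the points of $\cC$ lie within $O(T^{-2})$ of a smooth hypersurface of the sphere. Hence, for every $y\neq 0$ and $\vartheta>0$,
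\begin{equation}\label{e:cap}
\vol\{x\in\cC:\theta(x,y)\leq\vartheta\}\ll(T\vartheta)^{n-2}.
\end{equation}
There are three cases. Recall that $V^2=\beta^2T^{2(n-2)}$.

(a) \emph{Triples.} By \eqref{e:triple} and \eqref{e:cap}, the volume is $\ll(T^3\gamma)^{n-2}\log^2T\ll T^{2(n-2)}$. With $j=2$ in \eqref{e:compare}, the total is $O(V^2)$.

(b) \emph{Quadruples with no free triple.} Let the largest distance be $\asymp\vartheta$. By \eqref{e:triple}, each of the other two points is within $O(\min\{\vartheta,\gamma/\vartheta\})$ of one of the two points realizing it. Since $\vartheta\min\{\vartheta,\gamma/\vartheta\}^2\leq\gamma^{3/2}$, the volume is $\ll(T^4\gamma^{3/2})^{n-2}\log T\ll T^{2(n-2)}$. Again $j=2$ gives $O(V^2)$.

(c) \emph{Quadruples with a free triple.} We show that the volume is $O((T^4\gamma)^{n-2}\log^3T)$. With $j=3$, the total is then $O(V^2\beta T^{2\e}\log^3T)$, which is $O(V^2)$ because $2\e<\kappa$.

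Let $n=4$, and assume that $\theta_{01}\leq\theta_{02},\theta_{03}$. Then $\theta_{1i}\leq2\theta_{0i}$ for $i=2,3$, so multiplying two instances of \eqref{e:quad} gives $\alpha_{012}\alpha_{013}\ll\gamma^2$. Fix dyadic ranges $\theta_{01}\asymp\vartheta$ and $\alpha_{01i}\asymp a_i$. The first two points range over a set of volume $O(T^4\vartheta^2)$. For $i=2,3$, the direction of the $i$th point is within $O(a_i/\vartheta)$ of their plane. This neighbourhood is covered by $O(\vartheta/a_i)$ caps of radius $O(a_i/\vartheta)$, so by \eqref{e:cap} the $i$th point ranges over a set of volume $O(T^2a_i/\vartheta)$. The product of these volumes is $\ll T^8a_2a_3\ll T^8\gamma^2$. Summing over the dyadic ranges gives the claim.

Let $n=3$. By \eqref{e:cap}, it suffices to find a point whose three distances to the others have product $O(\gamma)$. This is clear if the triple with indices $0,1,2$ has $\theta_{\min}\theta_{\max}\leq\gamma$. Otherwise we claim that $\alpha_{012}\gg\theta_{01}\theta_{02}\theta_{12}$. For three points of the cone $F_0=0$ the two sides are comparable, as one sees by writing the cone as $\pm(a^2,ab,b^2)$ in suitable coordinates. Moving our three directions onto the cone changes each distance by $O(T^{-2})$, and changes $\alpha_{012}$ by $O(T^{-2}\theta_{\max})$. These changes are negligible, because $\theta_{\min}\geq\gamma$ and $\theta_{01}\theta_{02}\theta_{12}\gg\gamma\theta_{\max}$. The claim follows, and \eqref{e:quad} then gives $\theta_{01}\theta_{02}\theta_{03}\ll\gamma$.

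Each of the five classes contributes $O(V^2)$. This completes the proof of Proposition \ref{p:four}, and hence of Theorems \ref{t3} and \ref{t1}.\qed

\end{document}
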